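# Resolving subcategories of finite radius need not be Cohen–Macaulay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao and Takahashi conjectured that over a Cohen–Macaulay local ring every resolving subcategory of finite radius consists of maximal Cohen–Macaulay modules. We disprove this in every positive dimension, over Gorenstein local domains, with modules of depth zero. The proof rests on a characterization of the subcategories of finite radius by annihilators of local cohomology, obtained with Takahashi's method of Koszul objects in the derived category. A tensor product of periodic complexes answers a question of Avramov and Foxby: finite G-dimension is not preserved under composition of local homomorphisms.

## 1. Introduction

Rings are commutative and noetherian, and modules are finitely generated. Let $(R,\mathfrak m)$ be a local ring. A subcategory of $\operatorname{mod}R$ is *resolving* if it contains $R$ and is closed under direct summands, extensions and kernels of epimorphisms. We write $\operatorname{res}M$ for the smallest one containing $M$.

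For a class $\mathcal Y$ of modules, let $[\mathcal Y]$ consist of the direct summands of finite direct sums of $R$ and the syzygies $\Omega^sY$, where $Y\in\mathcal Y$ and $s\ge0$. For a module $G$, put $[G]_1=[G]$ and
$$[G]_{r+1}=\big[\{E\mid 0\to X\to E\to Y\to0\text{ is exact},\ X\in[G]_r,\ Y\in[G]\}\big].$$
Following [DT], a class $\mathcal X$ has *finite radius* if $\mathcal X\subseteq[G]_r$ for some $G$ and $r$. Replacing $[-]$ by the additive closure $\operatorname{add}(-)$ defines classes $|G|_r\subseteq[G]_r$ and the stronger notion of *finite size*.

**Conjecture** (Dao–Takahashi [DT, Conjecture 3.1]). *Over a Cohen–Macaulay local ring, every module in a resolving subcategory of finite radius is maximal Cohen–Macaulay (MCM).*

### Previous results

- Dao and Takahashi proved the conjecture for complete intersections. More generally, a resolving subcategory containing a non-MCM module of finite complete intersection dimension has infinite radius [DT, Theorem 3.3]. They also proved that the MCM modules over a complete Cohen–Macaulay local ring with perfect coefficient field have finite radius [DT, Theorem II].
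- Sadeghi and Takahashi [ST] proved several further cases.
- Mifune [Mi] proved that the radius is infinite if the subcategory contains a canonical module and a non-MCM module of finite injective dimension.
- Mifune and Tanigawa [MT] proved in 2026 that a resolving subcategory with finitely many indecomposables is the category of free modules or of MCM modules. So the conjecture holds for such subcategories.

### New results

**Theorem A.** *For every $d\ge1$ there exist a $d$-dimensional Gorenstein local domain $R$, essentially of finite type over $\mathbb C$, and an $R$-module $M$ such that:*

1. *$M$ has depth zero and is locally free on the punctured spectrum;*
2. *$\operatorname{res}M$ has finite size, and hence finite radius.*

*Such a module also exists over the completion of $R$. If $R$ is not required to be a domain, then $\mathbb C$ may be replaced by any field that is not algebraic over a finite field.*

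The next theorem replaces the conjecture. For a class $\mathcal X$ of modules put
$$\mathfrak a_i(\mathcal X)=\bigcap_{X\in\mathcal X}\operatorname{ann}_RH^i_{\mathfrak m}(X).$$
We give the zero ring dimension $-1$.

**Theorem B.** *Let $R$ be a quasi-excellent local ring with a dualizing complex; for example, let $R$ be complete or essentially of finite type over a field. The following are equivalent for any class $\mathcal X$ of modules:*

1. *$\mathcal X$ has finite size.*
2. *$\mathcal X$ has finite radius.*
3. *$\dim R/\mathfrak a_i(\mathcal X)\le i$ for all $i\ge0$.*

Taking $\mathcal X$ to be the MCM modules recovers [DT, Theorem II].

Our last result concerns another resolving subcategory, the totally reflexive modules. Avramov and Foxby [AF, §4] asked whether a composition of local homomorphisms of finite G-dimension has finite G-dimension. The answer is yes when the second map has finite flat dimension [AF], and more generally finite complete intersection dimension [SW]. To my knowledge the general question has remained open.

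**Theorem C.** *Over every field there are homomorphisms $Q\to R\to R'$ of finite-dimensional local algebras such that $R$ is free over $Q$, $R'$ is totally reflexive over $R$, and $R'$ has infinite G-dimension over $Q$.*

### Method

The main tool comes from Takahashi's classification of preaisles [T]. One replaces syzygies by negative shifts in the derived category, and recovers a complex $Y$ from its Koszul object $Y(x)=K(x)\otimes Y[-1]$. We use this with a uniform bound on the number of steps to prove Theorem B. The accompanying induction on dimension follows the pattern of [DT, IT, DLT].

The examples start from computations of Jorgensen and Şega [JS] over a ring of Gasharov and Peeva. Their examples are known to yield failures of the depth formula [KLOT, KLS]. We need a particular kind of failure: a module $M$ of depth zero that becomes MCM after derived tensor product with a module $J$ whose trace ideal contains a nonzerodivisor. That nonzerodivisor then kills local cohomology on all of $\operatorname{res}M$.

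## 2. Koszul objects and the proof of Theorem B

Let $\mathsf D=\mathsf D^b(\operatorname{mod}R)$, graded cohomologically. Let $\mathsf D^{\ge0}$ consist of the complexes $Y$ with $H^{<0}(Y)=0$.

For $G\in\mathsf D$ put $\langle G\rangle_1=\operatorname{add}G$. Let $\langle G\rangle_{r+1}$ consist of the summands of objects $Z$ that fit in an exact triangle $Z'\to Z\to Z''\to$ with $Z'\in\langle G\rangle_r$ and $Z''\in\operatorname{add}G$. No shifts are allowed. By the octahedral axiom, an extension of objects from $\langle G\rangle_a$ and $\langle G\rangle_b$ lies in $\langle G\rangle_{a+b}$.

Call a class in $\mathsf D$ *controlled* if it lies in $\langle G\rangle_r$ for some $r$ and some $G\in\mathsf D^{\ge0}$. Being controlled is preserved by finite unions, by taking summands, by the shift $[-1]$, and by forming all extensions of one controlled class by another.

For $Y\in\mathsf D^{\ge0}$ with minimal free resolution $P$, set
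$$c(Y)=\operatorname{coker}(P^{-1}\to P^0).$$
This is the truncation of [T, Remark 4.2]. We have $c(Y\oplus Y')\cong c(Y)\oplus c(Y')$, and $c(X)\cong X$ for a module $X$.

**Lemma 2.1.** *An exact triangle $Y'\to Y\to Y''\to$ with terms in $\mathsf D^{\ge0}$ gives an exact sequence*
$$0\to c(Y')\to c(Y)\oplus F\to c(Y'')\to0$$
*with $F$ free. Consequently, a controlled class of modules has finite size.*

*Proof.* Represent the triangle by a degreewise split exact sequence $0\to P'\to P\to P''\to0$, where $P'$ and $P''$ are minimal free resolutions. The brutal truncations in degrees $\le0$ have cohomology only in degree zero. Hence the three cokernels form a short exact sequence. The complex $P$ is the direct sum of the minimal resolution of $Y$ and a contractible complex of free modules, so the middle cokernel is $c(Y)\oplus F$.

Induction on $r$ now gives $c(Y)\in|c(G)|_r$ for $G\in\mathsf D^{\ge0}$ and $Y\in\langle G\rangle_r$. ∎

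For $x\in R$, the Koszul object $Y(x)$ fits in a triangle $Y(x)\to Y\xrightarrow{x}Y\to$. The next lemma is [T, Lemma 3.9(2)] with an arbitrary intermediate object.

**Lemma 2.2.** *If $x\cdot\mathrm{id}_Y$ factors through $P\in\mathsf D$, then there is a triangle $Y(x)\to Z\to P\to$ in which $Y$ is a summand of $Z$.*

*Proof.* Write $x\cdot\mathrm{id}_Y=gf$ with $f:Y\to P$ and $g:P\to Y$. Let $Z$ be the fiber of $(x,g):Y\oplus P\to Y$. The octahedral axiom for $Y\to Y\oplus P\to Y$ gives the triangle. Since
$$(x,g)\begin{pmatrix}1&0\\-f&1\end{pmatrix}=(0,g),$$
the object $Z$ is the direct sum of $Y$ and the fiber of $g$. ∎

Now let $R$ be as in Theorem B, and let $(-)^\dagger$ be duality with respect to the normalized dualizing complex. We use two known facts.

- **(F1)** For a module $N$, the module $H^i_{\mathfrak m}(N)$ is the Matlis dual of $H^{-i}(N^\dagger)$, so they have the same annihilator. Moreover $\dim H^{-i}(N^\dagger)\le i$, and $H^{-i}(N^\dagger)=0$ unless $0\le i\le\dim N$. These are standard facts of local duality.
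- **(F2)** For each prime $\mathfrak p$ there are $m\ge1$ and $x\in R\setminus\mathfrak p$ such that $x\operatorname{Ext}^m_{R/\mathfrak p}(N,N')=0$ for all $R/\mathfrak p$-modules $N,N'$. This is [DLT, Theorem A] combined with the main theorem of [Ao].

**Proposition 2.3.** *If $\mathfrak a$ is an ideal with $\dim R/\mathfrak a\le n$, then the class*
$$\mathcal C(\mathfrak a,n)=\{N^\dagger[-n]\mid N\in\operatorname{mod}R,\ \mathfrak aN=0\}$$
*is controlled.*

*Proof.* Fix $n$ and induct on $\dim R/\mathfrak a$. The case $\mathfrak a=R$ is trivial.

Choose primes $\mathfrak p_1,\dots,\mathfrak p_s$ containing $\mathfrak a$ whose product lies in $\mathfrak a$. Every module killed by $\mathfrak a$ has an $s$-step filtration whose $j$th factor is killed by $\mathfrak p_j$. So we may assume that $\mathfrak a=\mathfrak p$ is prime.

Put $B=R/\mathfrak p$ and take $m,x$ as in (F2). Let $N$ be a $B$-module, and let $P=(F_{m-1}\to\cdots\to F_0)$ be a truncated free resolution of $N$ over $B$. In the triangle
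$$P\to N\to(\Omega_B^mN)[m]\to,$$
the second map is killed by $x$. Hence $x\cdot\mathrm{id}_N$ factors through $P$. Restrict scalars to $R$ and put $Y=N^\dagger[-n]$. Then $x\cdot\mathrm{id}_Y$ factors through $P^\dagger[-n]$.

By Lemma 2.2 it suffices to show that, as $N$ varies, both $P^\dagger[-n]$ and $Y(x)$ run through controlled classes.

The complex $P^\dagger[-n]$ is an iterated extension of $m$ objects, one from each of the classes $\operatorname{add}B^\dagger[-n-j]$ with $0\le j<m$. These lie in $\mathsf D^{\ge0}$ by (F1), because $\dim B\le n$. So the first class is controlled.

The cone of $x:N\to N$ has cohomology $(0:_Nx)$ in degree $-1$ and $N/xN$ in degree $0$. Dualizing its truncation triangle gives
$$(N/xN)^\dagger[-n]\to Y(x)\to(0:_Nx)^\dagger[-n-1]\to.$$
The outer terms lie in $\mathcal C(\mathfrak p+(x),n)$ and in its shift by $[-1]$. Both classes are controlled by induction. ∎

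**Proof of Theorem B.** The implication (1) ⇒ (2) is clear.

(2) ⇒ (3). This extends [DT, Lemma 4.2]; compare [ST, §3]. By (F1), condition (3) holds for every finite set of modules. It is preserved by additive closure. It is also preserved by forming the extensions of one class by another, since the product of the two annihilators kills the local cohomology of an extension.

It remains to treat syzygies. Suppose $R\in\mathcal Y$. For $Y\in\mathcal Y$ and $s>0$ there is an exact sequence
$$H^{i-1}_{\mathfrak m}(\Omega^{s-1}Y)\to H^i_{\mathfrak m}(\Omega^sY)\to H^i_{\mathfrak m}(F)$$
with $F$ free. By induction on $i$, the ideal $\mathfrak a_0(\mathcal Y)\cdots\mathfrak a_i(\mathcal Y)$ kills $H^i_{\mathfrak m}(\Omega^sY)$ for all $s\ge0$. Thus (3) passes from $\mathcal Y$ to $[\mathcal Y]$. It therefore holds for every $[G]_r$.

(3) ⇒ (1). Let $X\in\mathcal X$ and put $K_i=H^{-i}(X^\dagger)$. By (F1), $K_i$ is killed by $\mathfrak a_i(\mathcal X)$. The complex $X^\dagger$ is an iterated extension of the objects $K_i[i]$, for $0\le i\le\dim R$. Hence $X\cong X^{\dagger\dagger}$ is an iterated extension of the objects
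$$K_i^\dagger[-i]\in\mathcal C(\mathfrak a_i(\mathcal X),i).$$
By Proposition 2.3 the class $\mathcal X$ is controlled. By Lemma 2.1 it has finite size. ∎

## 3. A one-dimensional construction

Let $k$ be a field that is not algebraic over a finite field, and choose $\alpha\in k^\times$ of infinite order. Let $A$ be the quotient of $k[x_1,\dots,x_5]$ by
$$\begin{gathered}
\alpha x_1x_3+x_2x_3,\quad x_1x_4+x_2x_4,\quad x_3^2+\alpha x_1x_5-x_2x_5,\quad x_4^2+x_1x_5-x_2x_5,\\
x_1^2,\quad x_2^2,\quad x_3x_4,\quad x_3x_5,\quad x_4x_5,\quad x_5^2 .
\end{gathered}$$
By [JS, §2 and Lemma 2.2], $A$ is a Gorenstein local algebra with Hilbert function $(1,5,5,1)$, and the maps
$$\partial_i=\begin{pmatrix}x_1&\alpha^ix_3\\x_4&x_2\end{pmatrix}:A^2\to A^2\qquad(i\in\mathbb Z)$$
form an exact complex. Put
$$L=\operatorname{coker}\partial_1,\qquad T=A/(x_1-x_2,\ x_1-\alpha x_3,\ x_1-x_4,\ x_5)\cong k[\varepsilon]/(\varepsilon^2).$$
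On the four-dimensional space $T^2$, the map $\partial_i$ acts as $\varepsilon\left(\begin{smallmatrix}1&\alpha^{i-1}\\1&1\end{smallmatrix}\right)$. Its $k$-rank is $1$ for $i=1$ and $2$ for $i\ge2$. So, as in [JS, Proposition 3.1],
$$\operatorname{Tor}_1^A(L,T)\cong k,\qquad \operatorname{Tor}^A_{\ge2}(L,T)=0.\tag{3.1}$$

**Lemma 3.1.** *There is a one-dimensional Gorenstein local algebra $S$, essentially of finite type over $k$, with a nonzerodivisor $\pi$ such that $S/\pi S\cong A$. If $k=\mathbb C$, then $S$ can be chosen to be a domain.*

*Proof.* For the first statement, localize $A[\pi]$ at $(x_1,\dots,x_5,\pi)$.

Let $k=\mathbb C$. Let $H^\circ\subset\operatorname{Hilb}^{12}(\mathbb P^5)$ be the locus of reduced subschemes. Its closure $H$ is an irreducible projective variety of dimension $60$. By Jelisiejew's theorem [J], Gorenstein algebras with Hilbert function $(1,5,5,1)$ are smoothable, so $[\operatorname{Spec}A]\in H$.

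Blow up $H$ at this point, and embed the result $H'$ in a projective space. Let $Z\to H'$ be the pullback of the universal family, which is finite and flat. Every component of $Z$ dominates $H'$. The part of $Z$ over $H^\circ$ is an image of the space of ordered $12$-tuples of distinct points. Hence $Z$ is irreducible.

Intersect $H'$ with a general linear subspace of codimension $59$. The result is a curve $\Gamma$ meeting $H^\circ$. It also meets the exceptional divisor, which is projective of dimension $59$. Bertini's irreducibility theorem for morphisms [La, Theorem 3.3.1] shows that the preimage of $\Gamma$ in $Z$ is irreducible. In particular, $\Gamma$ is irreducible.

Let $\mathcal O$ be the local ring of the normalization of $\Gamma_{\rm red}$ at a point over the exceptional divisor, and let $\pi$ be a uniformizer. Write $Z\times_{H'}\operatorname{Spec}\mathcal O=\operatorname{Spec}S$. Then $S$ is finite free over $\mathcal O$ and $S/\pi S\cong A$. So $S$ is local and Gorenstein of dimension one. The algebra $S[1/\pi]$ is étale over the fraction field of $\mathcal O$ and has irreducible spectrum. It is therefore a field, and $S$ is a domain. ∎

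Fix such an $S$. Consider the spectral sequence
$$\operatorname{Tor}^A_p(L,\operatorname{Tor}^S_q(A,T))\Rightarrow\operatorname{Tor}^S_{p+q}(L,T).$$
Here $\operatorname{Tor}^S_q(A,T)$ is $T$ for $q=0,1$ and zero otherwise. By (3.1), the spectral sequence is concentrated in $0\le p,q\le1$. Hence
$$\operatorname{Tor}^S_2(L,T)\cong k,\qquad\operatorname{Tor}^S_{\ge3}(L,T)=0.$$

Let $W=\ker(S\to T)$ and $W^*=\operatorname{Hom}_S(W,S)$. Since $S$ and $T$ are Gorenstein, $\operatorname{Ext}^1_S(T,S)\cong T$. We obtain exact sequences
$$0\to W\to S\to T\to0,\qquad0\to S\to W^*\to T\to0.$$
They give
$$\operatorname{Tor}^S_2(L,W\oplus W^*)\cong k,\qquad\operatorname{Tor}^S_{\ge3}(L,W\oplus W^*)=0.\tag{3.2}$$

**Proposition 3.2.** *There exist a one-dimensional Gorenstein local algebra $R$, essentially of finite type over $k$ and with residue field $k$, a parameter $z\in R$, and $R$-modules $M,J$ such that:*

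- (a) *$\operatorname{depth}M=0$;*
- (b) *$\operatorname{Tor}^R_{>0}(M,J)=0$, and $z$ is a nonzerodivisor on $J$ and on $M\otimes_RJ$;*
- (c) *$z\cdot\mathrm{id}_R$ factors through $J$.*

*If $k=\mathbb C$, then $R$ can be chosen to be a domain.*

*Proof.* We apply twice a quadratic version of idealization, as studied in [BDS].

*The ring.* Choose $u\in S$ and put
$$R_1=S\oplus Wt\ \subset\ S_1=S[t]/(t^2-u).$$
The ring $R_1$ is finite over $S$, and $(Wt)^2$ lies in the maximal ideal of $S$. Hence $R_1$ is local with residue field $k$. It is Cohen–Macaulay of dimension one, since $\pi$ is a nonzerodivisor on it.

As $\pi\in W$, the ring $R_1[1/\pi]=S_1[1/\pi]$ is Gorenstein. So the canonical module $\operatorname{Hom}_S(R_1,S)$ is isomorphic to an ideal $I\subseteq R_1$ containing a nonzerodivisor [BH, Proposition 3.3.18]. Replacing $I$ by $\pi I$, we may assume that $I$ is proper.

Choose $v\in R_1$ and put
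$$R=R_1\oplus Is\ \subset\ J=S_1[s]/(s^2-v).$$
As before, $R$ is a one-dimensional Cohen–Macaulay local ring with residue field $k$. Its canonical module is
$$\operatorname{Hom}_{R_1}(R,I)\cong I\oplus\operatorname{End}_{R_1}(I)=I\oplus R_1.$$
Let $\varphi$ be the projection $a+bs\mapsto b$. Then $(a'+b's)\varphi$ sends $a+bs$ to $b'a+a'b$. So $\varphi$ freely generates the canonical module, and $R$ is Gorenstein.

If $S$ is a domain, choose $u$ and $v$ to be nonsquares in the fraction fields of $S$ and $R_1$ respectively. This is possible because both are function fields of curves. Then $J$, and hence $R$, is a domain. Otherwise take $u=v=0$.

The ring $J$ is free of rank four over $S$. Some positive power $z$ of $\pi$ satisfies $zJ\subseteq R$. The maps $R\hookrightarrow J\xrightarrow{z}R$ give (c).

*The module.* As an $S$-module,
$$R\cong R_1\oplus\operatorname{Hom}_S(R_1,S)\cong S^2\oplus W\oplus W^*.$$
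Put $N=\Omega_S^2L$ and $M=N\otimes_SR$. Tensor the exact sequence $0\to N\to F\to\Omega_SL\to0$, where $F$ is free, with $R$. By (3.2) we get an embedding
$$k\cong\operatorname{Tor}_2^S(L,R)\hookrightarrow M,$$
which proves (a).

Also by (3.2), $\operatorname{Tor}^S_{>0}(N,R)=0$. So a free resolution of $N$ over $S$ induces one of $M$ over $R$, and
$$\operatorname{Tor}_i^R(M,J)\cong\operatorname{Tor}^S_i(N,J).$$
This is zero for $i>0$ and is $N^4$ for $i=0$. Since $N$ embeds in a free $S$-module, (b) follows. ∎

## 4. Proof of Theorem A

Let $R,M,J,z$ be as in Proposition 3.2, and fix $d\ge1$.

**The ring.** Let $(\Lambda,\mathfrak n)$ be the localization of $R^{\otimes_kd}$ at the kernel of $R^{\otimes_kd}\to k$. It is essentially of finite type over $k$. Let $z_i$ denote $z$ in the $i$th factor.

The sequence $z_1,\dots,z_d$ is regular. Its quotient $(R/zR)^{\otimes_kd}$ is artinian local with one-dimensional socle. Thus $\Lambda$ is Gorenstein of dimension $d$. If $k=\mathbb C$ and $R$ is a domain, then $\Lambda$ is a domain.

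**The subcategory.** For $E\subseteq\{1,\dots,d\}$, form the tensor product over $k$ with $J$ in the positions belonging to $E$ and $R$ in the others. Let $J_E$ be its localization. Define
$$\mathcal X=\{X\in\operatorname{mod}\Lambda\mid\operatorname{Tor}^\Lambda_{>0}(X,J_E)=0\text{ and }\operatorname{depth}(X\otimes_\Lambda J_E)\ge|E|\text{ for all }E\}.$$

Each $J_E$ is MCM, so $\Lambda\in\mathcal X$. Clearly $\mathcal X$ is closed under summands. Consider an exact sequence $0\to X'\to X\to X''\to0$ with $X''\in\mathcal X$. It remains exact after tensoring with $J_E$, and $\operatorname{Tor}_i(X',J_E)\cong\operatorname{Tor}_i(X,J_E)$ for $i>0$. By the depth lemma, $X'\in\mathcal X$ if and only if $X\in\mathcal X$. Hence $\mathcal X$ is resolving.

**It has finite size.** Put $z_E=\prod_{j\in E}z_j$. By (c), multiplication by $z_E$ on any module $X$ factors through $X\otimes_\Lambda J_E$. So for $X\in\mathcal X$, the element $z_E$ kills $H^i_{\mathfrak n}(X)$ whenever $i<|E|$. For $i<d$ this gives
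$$\mathfrak a_i(\mathcal X)\supseteq(z_E\mid |E|=i+1).$$
A prime containing the right side contains at least $d-i$ of the parameters $z_1,\dots,z_d$. Therefore $\dim\Lambda/\mathfrak a_i(\mathcal X)\le i$. For $i\ge d$ this inequality is automatic. By Theorem B, $\mathcal X$ has finite size.

**It contains a module of depth zero.** Let $M_d$ be the localization of $M^{\otimes_kd}$. It contains $k^{\otimes_kd}=k$, so it has depth zero. By (b) and the Künneth formula, $\operatorname{Tor}^\Lambda_{>0}(M_d,J_E)=0$.

The module $M_d\otimes_\Lambda J_E$ is the localized tensor product with $M\otimes_RJ$ in the positions belonging to $E$ and $M$ in the others. By (b), the elements $z_j$ with $j\in E$ form a regular sequence on it. Hence $M_d\in\mathcal X$. This already disproves the conjecture.

**Local freeness.** By [T, Corollary 5.4], an iterated Koszul object of $M_d$ gives a complex $Y$ with the following properties:

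- $\operatorname{depth}Y=0$, and $\operatorname{pd}Y_{\mathfrak p}\le0$ for all primes $\mathfrak p\ne\mathfrak n$;
- $Y$ lies in every subcategory of $\mathsf D^b(\operatorname{mod}\Lambda)$ that contains $\Lambda$ and $M_d$ and is closed under summands, extensions and $[-1]$.

By Lemma 2.1, the complexes $Z\in\mathsf D^{\ge0}$ with $c(Z)\in\mathcal X$ form such a subcategory. For closure under the shift, apply that lemma to $Z[-1]\to0\to Z\to$. Hence $Y\in\mathsf D^{\ge0}$ and $c(Y)\in\mathcal X$.

Since $\operatorname{depth}Y=0$, the field $k$ embeds in $H^0(Y)\subseteq c(Y)$. If $P$ is the minimal free resolution of $Y$, the triangle $P^{\ge1}\to Y\to c(Y)\to$ shows that $\operatorname{pd}c(Y)_{\mathfrak p}\le0$ for $\mathfrak p\ne\mathfrak n$. Thus $c(Y)$ has depth zero and is locally free on the punctured spectrum. Also $\operatorname{res}c(Y)\subseteq\mathcal X$ has finite size.

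Finally, the properties of $M_d$, $J_E$ and $z_E$ used above survive completion. So the same proof applies over $\widehat\Lambda$. ∎

**Remark 4.1 (an explicit counterexample).** The conjecture as stated fails for a simpler ring. Take
$$S=A[[\pi]],\qquad W=\ker(S\to T),\qquad R=S\oplus Wt\subset J=S[t]/(t^2).$$
Let $M$ be the cokernel of the $2\times2$ matrix $\partial_1$ over $R$, and put $N=L\otimes_AS$. By (3.1), $\operatorname{Tor}^S_{>0}(N,W)=0$ and $k\hookrightarrow N\otimes_SW\subset M$. So (a), (b) and (c) hold with $z=\pi$. Thus $M$ has depth zero, while $\pi$ kills $H^0_{\mathfrak m}(X)$ for every $X\in\operatorname{res}M$. By Theorem B, $\operatorname{res}M$ has finite radius.

The rings constructed here are not normal. We do not decide the conjecture for normal rings.

## 5. Proof of Theorem C

This section is independent of the previous proofs. It uses a tensor product of periodic complexes, which resembles the Koszul construction with a periodicity operator in place of a ring element.

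Recall that a module is *totally reflexive* if it is the cokernel of a differential in an exact complex of finite free modules whose dual is also exact. A $Q$-module $X$ of finite G-dimension satisfies $\operatorname{Ext}^i_Q(X,Q)=0$ for $i\gg0$. A finite local homomorphism has finite G-dimension in the sense of [AF] exactly when its target has finite G-dimension as a module over its source [AF, §4].

Let $k$ be any field. We use the ring $B$ and the module $V$ of [JS, §§2–3], with $\alpha=1$. Thus
$$B=k[x_1,\dots,x_4]/\big((x_1+x_2)x_3,\ (x_1+x_2)x_4,\ x_1^2,\ x_2^2,\ x_3^2,\ x_3x_4,\ x_4^2\big).$$
It has basis $1,x_1,\dots,x_4,x_1x_2,x_1x_3,x_1x_4$. The $B$-module $V$ has basis $v_1,v_2,w_1,w_2$, with
$$x_1v_1=x_4v_2=w_1,\qquad x_3v_1=x_2v_2=w_2.$$
All other products of a variable with a basis vector are zero.

The matrix $\partial=\left(\begin{smallmatrix}x_1&x_3\\x_4&x_2\end{smallmatrix}\right)$ satisfies $\partial^2=0$ over $B$. We compute three ranks over $k$.

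- On $B^2$, the image of $\partial$ contains the eight independent vectors
$$\begin{gathered}(x_1,x_4),\quad(x_3,x_2),\quad(0,x_1x_4),\quad(x_1x_2,-x_1x_4),\\(x_1x_3,0),\quad(x_1x_4,0),\quad(x_1x_3,x_1x_2),\quad(0,-x_1x_3).\end{gathered}$$
Since $\dim_kB^2=16$, the differential $\partial$ is exact on $B^2$.
- On $V^2$, the map $\partial$ sends $(v_1,0),(v_2,0),(0,v_1),(0,v_2)$ to $(w_1,0),(0,w_1),(w_2,0),(0,w_2)$. It has rank four and is exact.
- The transpose $\partial^{\mathsf T}$ sends the same four vectors to $(w_1,w_2),0,0,(w_1,w_2)$. It has rank one on $V^2$ and is not exact.

Let $Q=B\ltimes V$ be the idealization. Let $F$ be the $\mathbb Z/2$-graded complex with $Q^2$ in each degree and both differentials equal to $\partial$. Put $F^*=\operatorname{Hom}_Q(F,Q)$. The computations show that $F$ is exact, while $F^*$ has nonzero homology in both degrees.

Put $R=Q\otimes_kQ$, a local algebra that is free over its first factor $Q$. Form the $\mathbb Z/2$-graded tensor product
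$$G=F\otimes_kF^*,$$
and regard it as a two-periodic complex of free $R$-modules of rank eight. Up to shift and homotopy, $G$ is the Koszul object of $\tau\otimes1-1\otimes\tau$ on the ordinary tensor product of the two periodic complexes, where $\tau$ is the periodicity operator.

By the Künneth formula, both $G$ and $\operatorname{Hom}_R(G,R)\cong F^*\otimes_kF$ are exact, because each has an exact factor. So the cokernel $X$ of a differential of $G$ is totally reflexive over $R$.

Now restrict to the first factor $Q$. As a $\mathbb Z/2$-graded complex of vector spaces, $F^*$ has a direct summand $k$ in even degree. Hence $F$ is a direct summand of $G$ as a complex of $Q$-modules. It follows that $\operatorname{Hom}_Q(G,Q)$ has nonzero homology in every degree. A truncation of $G$ is a $Q$-free resolution of $X$, so
$$\operatorname{Ext}_Q^i(X,Q)\ne0\qquad\text{for all }i>0.$$

Finally, let $R'=R\ltimes X$. As an $R$-module it is $R\oplus X$, which is totally reflexive. On the other hand, $\operatorname{Ext}^i_Q(R',Q)\neq0$ for all $i>0$, so $R'$ has infinite G-dimension over $Q$. ∎
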